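\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{The sharp tropical Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 26C10, Secondary 30C15}
\keywords{Descartes' rule of signs, real and tropical roots, Newton polygon, complex zero decreasing sequences}

\begin{abstract}
Let $q_*=3.1839\dots$ be the square of the positive root of $\si^4=4\si+3$, and let $\la_0,\dots,\la_d$ be positive numbers with $\la_k^2\ge q_*\la_{k-1}\la_{k+1}$. We prove that the number of positive roots of any real polynomial $\sum_{k=0}^d a_kx^k$ is at most the number of sign changes of its coefficients along the Newton polygon of $\sum_{k=0}^d\la_ka_kx^k$. No smaller constant works in all degrees. In particular, we settle the conjecture of Forsg{\aa}rd, Novikov and Shapiro that one can take $\la_k=e^{-k^2}$. For the negative roots of polynomials with positive coefficients, we show that the optimal constant is $4^{2/3}$. As an application to Karlin's problem, $\{e^{-k^\al}\}$ is a complex zero decreasing sequence for every $\al\ge 9/4$.
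\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule of signs bounds the number of positive roots of a real polynomial using the signs of all its coefficients, however small some of them may be. Forsg{\aa}rd, Novikov and Shapiro \cite{FNS} discovered that one may discard every coefficient lying below a suitably weighted Newton polygon, and they conjectured that a single system of weights serves all degrees. Below we prove their conjecture and determine exactly how log-concave the weights have to be.

\medskip
Let $P(x)=\sum_{k=0}^d a_kx^k$ be a non-zero real polynomial. We write $\sharp_+(P)$ and $\sharp_-(P)$ for the numbers of its positive and negative roots, counted with multiplicities. Given a sequence $\la=\{\la_k\}_{k=0}^d$ of positive numbers, put
\[
q_k(\la)=\frac{\la_k^2}{\la_{k-1}\la_{k+1}},\qquad 1\le k\le d-1,
\]
and consider the \emph{$\la$-tropicalization}
\[
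tr^\la_P(\xi)=\max_{k\colon a_k\ne0}\big(k\xi+\log|a_k|+\log\la_k\big),\qquad \xi\in\bR.
\]
We call $k$ a \emph{tropical index} if the $k$-th term attains this maximum for some $\xi$, and a \emph{vertex index} if for some $\xi$ it is the only term to do so. Equivalently, the point $(k,\log(\la_k|a_k|))$ lies on the upper convex hull of all such points, respectively is a vertex of this hull.

The number of \emph{positive} (resp.\ \emph{negative}) \emph{essential tropical roots} of $tr_P^\la$ is the number of sign changes of $a_k$ (resp.\ of $(-1)^ka_k$) as $k$ runs through the tropical indices. Let $V_+^\la(P)$ and $V_-^\la(P)$ be the same two counts taken over the vertex indices only. Passing to a subsequence creates no sign changes, so $V^\la_+(P)$ and $V^\la_-(P)$ do not exceed the numbers of positive and negative essential tropical roots.

\begin{defi}[\cite{FNS}]{\rm
The sequence $\la$ is a \emph{degree $d$ real-to-tropical root preserver} if, for each real $P$ of degree $d$, the total number of essential tropical roots of $tr^\la_P$ is at least $\sharp_+(P)+\sharp_-(P)$. It is a \emph{positive} preserver if this holds for each $P$ of degree $d$ with positive coefficients. The sets of such sequences are denoted by $\Lambda_d$ and $\Lambda_d^+$ respectively.}
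\end{defi}

The main result of \cite{FNS}, Theorem~9, says in particular that $\Lambda_d$ and $\Lambda_d^+$ are non-empty. Its effective form, Theorem~10, gives $\la\in\Lambda_d$ provided that
\begin{equation}\label{eq:old}
\log q_k(\la)>\frac{d^2}4\log 36d+(d+1)\log d+\log4,\qquad 1\le k\le d-1.
\end{equation}
In the opposite direction, by Theorem~11 there is a $c>0$ such that $\la\notin\Lambda_d^+$ whenever $\log q_k(\la)<2c$ for $101$ consecutive values of $k$. Conjecture~12 of \cite{FNS}, verified there for $d\le4$, asserts that for $\la_k=e^{-k^2}$ the positive and the negative roots are bounded by the corresponding essential tropical roots in every degree. (We use the numbering of the arXiv version.)

Earlier conjectural rules of this kind are listed in \cite[\S\,VII]{Sh}. Katkova, Shapiro and Vishnyakova \cite{KSV} disproved two of them, and obtained several inequalities of Newton type for polynomials with a non-maximal number of real roots. We are not aware of an earlier improvement of \eqref{eq:old}.

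\medskip
Let $\si_*=1.7843\dots$ be the unique positive root of $\si^4=4\si+3$, and set
\[
q_*=\si_*^2=3.1839\dots,\qquad \si_+=4^{1/3},\qquad q_+=\si_+^2=2.5198\dots.
\]
Our main result replaces \eqref{eq:old} by a condition independent of $d$.

\begin{tm}\label{th:main}
Assume that $q_k(\la)\ge q_*$ for $1\le k\le d-1$. Then every real polynomial $P$ of degree $d$ satisfies
\[
\sharp_+(P)\le V_+^\la(P)\qquad\text{and}\qquad \sharp_-(P)\le V_-^\la(P).
\]
In particular, $\la\in\Lambda_d$.
\end{tm}

For $\la_k=e^{-k^2}$ one has $q_k(\la)=e^2>q_*$, which gives the following.

\begin{cor}
Conjecture~{\rm12} of \cite{FNS} holds in all degrees.
\end{cor}

For polynomials with positive coefficients a smaller constant suffices.

\begin{tm}\label{th:positive}
Assume that $q_k(\la)\ge q_+$ for $1\le k\le d-1$. Then $\sharp_-(P)\le V_-^\la(P)$ for every polynomial $P$ of degree $d$ with positive coefficients. In particular, $\la\in\Lambda_d^+$.
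\end{tm}

Next we show that both constants are optimal. Three consecutive small quotients are already an obstruction.

\begin{tm}\label{th:sharp}
Let $2\le m\le d-2$, and put
\[
\widehat q=\max_{m-1\le k\le m+1}\ \frac{(k+1)(d-k+1)}{k(d-k)}\;q_k(\la).
\]
If $\widehat q<q_*$, then $\la\notin\Lambda_d$. If $\widehat q<q_+$, then $\la\notin\Lambda^+_d$.
\end{tm}

For $m=\lfloor d/2\rfloor$ the factor in front of $q_k(\la)$ is $1+O(1/d)$. Hence the three theorems classify the Gaussian weights completely.

\begin{cor}
The sequence $\{e^{-ck^2}\}_{k=0}^d$ belongs to $\Lambda_d$ for all $d$ if and only if $c\ge\log\si_*=0.579\dots$. It belongs to $\Lambda_d^+$ for all $d$ if and only if $c\ge\frac13\log4=0.462\dots$.
\end{cor}

In \S\,\ref{sec:appl} we apply Theorem~\ref{th:main} to Karlin's problem on zero-diminishing sequences.

\medskip
As in \cite{FNS}, and in Laguerre's proof of Descartes' rule, we use Rolle's theorem in the following way. We multiply $a_k$ by $g(k)$, where $g$ is a real-rooted polynomial of degree $V_+^\la(P)$, and show that the result has no positive roots. In \cite{FNS} this is done for each cluster of tropical roots, with estimates for $|g|$ that grow with $d$. We use one global $g$ and estimate only the second differences of $\log|g|$. The roots of $g$ are placed so that these are nearly dominated by the second differences of the logarithms of binomial coefficients.

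\section{Introductory results}\label{sec:intro}

Fix $P$ and $\la$, and write $M=V_+^\la(P)$ and $b_k=\la_k|a_k|$. We first enlarge the set of vertex indices so that signs change only between neighboring integers.

\begin{lm}\label{lm:anchors}
There exist integers $0\le n_0<\dots<n_N\le d$ and signs $\eps_0,\dots,\eps_N\in\{\pm1\}$ with the following properties:
\begin{enumerate}
\item $a_k=0$ for $k\notin[n_0,n_N]$, and $\eps_ja_{n_j}\ge0$ for all $j$;
\item the sequence $\eps_0,\dots,\eps_N$ has exactly $M$ sign changes;
\item if $u=n_j$, $v=n_{j+1}$ and $v-u\ge2$, then $a_ua_v>0$ and
\begin{equation}\label{eq:chord}
b_k\le b_u^{\frac{v-k}{v-u}}\,b_v^{\frac{k-u}{v-u}},\qquad u<k<v.
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
The vertex indices, with the signs of their coefficients, have all these properties, except that in (3) we only know $a_ua_v\ne0$. Suppose that $a_ua_v<0$ for some pair as in (3). Inequality \eqref{eq:chord} is invariant under $b_k\mapsto Ct^kb_k$ with $C,t>0$, so we may normalize $b_u=b_v=1$.

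If $b_k=0$ for all $u<k<v$, insert all these indices, each with the sign of $a_u$. Otherwise insert an index $m\in(u,v)$ at which $b_m$ is largest, with the sign of $a_m$. For $u<k<v$ and $0\le\theta\le1$ we have $b_k\le b_m\le b_m^\theta$, so \eqref{eq:chord} holds on both $[u,m]$ and $[m,v]$. In either case the number of sign changes is unchanged, because $a_u$ and $a_v$ have opposite signs. After finitely many such steps (3) holds.
\end{proof}

An interval $[u,v]$ as in (3) will be called a \emph{gap}. A gap is \emph{narrow} if $v-u=2$, and \emph{wide} if $v-u\ge3$. If there are no gaps, then $\sharp_+(P)\le M$ by the classical Descartes' rule. From now on we assume that there are gaps, and we list them from left to right as $G_i=[u_i,v_i]$, $1\le i\le p$.

For $1\le i<p$, put $r_i=u_{i+1}-v_i\ge0$ and
\[
s_i=\begin{cases}
1/2&\text{if $G_i$ and $G_{i+1}$ are both wide or both narrow},\\
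S(r_i)&\text{if $G_i$ is wide and $G_{i+1}$ is narrow},\\
1-S(r_i)&\text{if $G_i$ is narrow and $G_{i+1}$ is wide},
\end{cases}
\]
where
\[
S(0)=\tfrac8{13},\qquad S(1)=\tfrac7{10},\qquad S(r)=\tfrac34\quad(r\ge2).
\]
Let $\cZ$ be the infinite multiset consisting of all integers that belong to no gap, together with one \emph{extra point} $v_i+s_ir_i$ for each $i$ with $r_i\ge1$. No point of $\cZ$ lies in a gap.

If $r_i=0$, the gaps $G_i$ and $G_{i+1}$ have a common endpoint, and we set $\omega_i^+=s_i$ and $\omega_{i+1}^-=1-s_i$. All other numbers $\omega_i^\pm$, $1\le i\le p$, are set equal to $1$. The whole construction is symmetric with respect to interchanging left and right.

\begin{lm}\label{lm:g}
There is a real polynomial $g$ of degree $M$ whose multiset of roots is contained in $\cZ$ and which satisfies $\eps_jg(n_j)\ge0$ for all $j$.
\end{lm}

\begin{proof}
Each of the $M$ sign changes takes place on a unit interval $[k,k+1]$ which is not contained in a gap. We assign to it a point of $\cZ\cap[k,k+1]$ as follows. To the left of $G_1$ take $k$, and to the right of $G_p$ take $k+1$.

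Between $G_i$ and $G_{i+1}$, where $r_i\ge1$, choose a unit interval $[c,c+1]\subset[v_i,u_{i+1}]$ containing the extra point. If it carries a sign change, assign the extra point to it. For the other sign changes take $k+1$ if $k<c$, and $k$ if $k>c$. These are distinct integers in $(v_i,u_{i+1})$.

The chosen points $z_1,\dots,z_M$ thus form a submultiset of $\cZ$. Put $g(t)=\eps_N\prod_l(t-z_l)$. At $t=n_j$, the factors coming from sign changes to the right of $n_j$ are non-positive and the other factors are non-negative. Hence $\eps_jg(n_j)\ge0$.
\end{proof}

To the gap $G_i$ we attach the polynomial
\[
Q_i(x)=\omega_i^-g(u_i)a_{u_i}x^{u_i}+\sum_{u_i<k<v_i}g(k)a_kx^k+\omega_i^+g(v_i)a_{v_i}x^{v_i}.
\]
Since $g$ does not vanish on $G_i$, the two outer coefficients of $Q_i$ are positive.

\begin{lm}\label{lm:Rolle}
If $Q_i(x)>0$ for all $i$ and all $x>0$, then $\sharp_+(P)\le M$.
\end{lm}

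\begin{proof}
Let $Q=g(x\frac d{dx})P=\sum_kg(k)a_kx^k$. The difference $Q-\sum_iQ_i$ consists of the terms $g(n_j)a_{n_j}x^{n_j}$ with $n_j$ in no gap, and their coefficients are non-negative. So $Q>0$ on $(0,\infty)$. On the other hand, $\pm Q$ is obtained from $P$ by applying $M$ operators of the form
\[
F\mapsto xF'-zF=x^{z+1}(x^{-z}F)'.
\]
By Rolle's theorem, each of them lowers the number of positive roots, counted with multiplicities, by at most one.
\end{proof}

The constants $q_*$ and $q_+$ come from the case $n=4$ of the next two lemmas.

\begin{lm}\label{lm:star}
Let $n\ge3$ and $C_k=\binom nk\si_*^{-k(n-k)}$. For all $\theta_-,\theta_+\in[1,\frac54]$ and $X>0$,
\[
D(X):=\theta_-(1-C_1X)+\theta_+X^{n-1}(X-C_1)-\sum_{k=2}^{n-2}C_kX^k\ge0.
\]
\end{lm}

\begin{proof}
We claim that $\Sigma_n:=\sum_{k=1}^{n-1}C_k\le2$. Indeed, $\Sigma_4=2(4\si_*+3)/\si_*^4=2$. Since $q_*>3$, we have $\Sigma_3=6/q_*<2$ and $\Sigma_5=10/q_*^2+20/q_*^3<50/27$. For $n\ge6$,
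\[
\Sigma_n\le 2n\si_*^{1-n}+2^n\si_*^{-2(n-2)}<2n\,3^{(1-n)/2}+9\,(2/3)^n.
\]
The last expression decreases with $n$ and is less than $1.6$ for $n=6$.

Since $C_k=C_{n-k}$ and $X^k+X^{n-k}\le X+X^{n-1}$ for $0<k<n$, the claim gives
\[
H(X):=1+X^n-\sum_{k=1}^{n-1}C_kX^k\ge(X-1)(X^{n-1}-1).
\]
By the symmetry $X\mapsto1/X$, $\theta_-\leftrightarrow\theta_+$, we may assume that $X=1+t$ with $t\ge0$. Then $H(X)\ge2t^2$. Moreover, $C_1=n\si_*^{1-n}\le3/q_*<19/20$, so
\[
D(X)\ge H(X)+(\theta_--1)(1-C_1X).
\]
If $C_1X\le1$, we are done. Otherwise $0<C_1X-1\le t-\frac1{20}$, and therefore $D(X)\ge2t^2-\frac t4+\frac1{80}>0$.
\end{proof}

\begin{lm}\label{lm:plus}
For even $n\ge4$ and $X>0$,
\[
\sum_{k\ \mathrm{odd}}\binom nk\si_+^{-k(n-k)}X^k\le1+X^n.
\]
\end{lm}

\begin{proof}
Pairing $k$ with $n-k$ and using $X^k+X^{n-k}\le1+X^n$, we see that it is enough to treat $X=1$. For $n=4$ the sum is $8/\si_+^3=2$. For $n\ge6$ it is at most
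\[
2n\si_+^{1-n}+2^{n-1}\si_+^{-3(n-3)}=2n\,4^{(1-n)/3}+2^{5-n},
\]
which decreases with $n$ and is less than $1.7$ for $n=6$.
\end{proof}

\section{Theorems~\ref{th:main} and~\ref{th:positive}}

For $t>1$ and an integer $h\ge1$, put
\[
\psi(t)=-\log\Big(1-\frac1{t^2}\Big),\qquad
\Psi_h(t)=\sum_{j=0}^{h-1}\psi(t+j)=-\log\Big(1-\frac h{t(t+h-1)}\Big).
\]
The last sum telescopes, and so does $\sum_{j\ge1}\psi(y+j)=\log\frac{y+1}y$. The function $\psi(t)=\sum_{j\ge1}t^{-2j}/j$ is positive and decreasing. It is also log-convex, being a sum of log-convex functions.

A real root $z$ of $g$ with $|z-k|>1$ contributes exactly $\psi(|z-k|)$ to $\log\frac{g(k)^2}{g(k-1)g(k+1)}$. To compare $\cZ$ with the set of all integers outside $G_i$, we define the right and the left \emph{excess} of $G_i$, for integers $y\ge1$, by
\begin{align*}
E_i^+(y)&=\sum_{z\in\cZ,\ z>v_i}\psi(y+z-v_i)-\sum_{j\ge1}\psi(y+j)-\delta_{y,1}\log\omega_i^+,\\
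E_i^-(y)&=\sum_{z\in\cZ,\ z<u_i}\psi(y+u_i-z)-\sum_{j\ge1}\psi(y+j)-\delta_{y,1}\log\omega_i^-.
\end{align*}
Here $\delta$ is the Kronecker symbol.

\subsection{Estimates of the excess}

\begin{prop}\label{pr:excess}
Let $E$ be either $E_i^+$ or $E_i^-$.
\begin{enumerate}
\item[(a)] If $G_i$ is wide, then $E(1)\le\log\frac54$, $E(1)+E(2)\le0$, and $E(y)\le0$ for $y\ge2$.
\item[(b)] If $G_i$ is narrow, then $E(1)\le\log\frac{13}8$, and $E(y)\le\psi(y+2)$ for $y\ge3$.
\item[(c)] If no gap has length $3$, then in addition $3E(1)+2E(2)+E(3)\le0$ in {\rm(a)}, and $E(1)\le\log\frac{39}{25}$ in {\rm(b)}.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to consider $E=E_i^+$. We use descending induction on $i$, starting from $E_p^+=0$. For $i<p$, write $r=r_i$ and $s=s_i$, and let $\ell$ be the length of $G_{i+1}$. For $h\ge2$ define
\[
B_h(y)=\begin{cases}
\psi(y+sr)-\Psi_h(y+r)&\text{if }(y,r)\ne(1,0),\\
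-\log s-\Psi_{h-1}(2)&\text{if }(y,r)=(1,0).
\end{cases}
\]
Separating the contribution of the interval $(v_i,v_{i+1}]$, we get
\[
E(y)=B_{\ell+1}(y)+E_{i+1}^+(y+r+\ell).
\]
Note that $y+r+\ell\ge3$ and that $B_{h+1}(y)=B_h(y)-\psi(y+r+h)$. The induction hypothesis therefore gives
\begin{align}
E(y)&\le B_{\ell+1}(y)\le B_4(y)&&\text{if $G_{i+1}$ is wide},\label{eq:nextwide}\\
E(y)&\le B_3(y)+\psi(y+r+4)\le B_2(y)&&\text{if $G_{i+1}$ is narrow}.\label{eq:nextnarrow}
\end{align}
Under the assumption of (c), inequality \eqref{eq:nextwide} gives $E\le B_5$.

The closed formula for $\Psi_h$ shows that, for all $r\ge0$,
\begin{equation}\label{eq:B1}
e^{B_h(1)}=\frac{(1+sr)^2(r+h+1)}{s(2+sr)(r+1)(r+h)},
\end{equation}
and that, for $(y,r)\ne(1,0)$,
\[
B_h(y)\le0\iff\Delta_h:=h(y+sr)^2-(y+r)(y+r+h-1)\ge0.
\]
We also need the inequality
\begin{equation}\label{eq:aux}
\psi(y+1)-\psi(y+2)\le\min\big(\Psi_4(y+7),\Psi_2(y+3)\big),\qquad y\ge3.
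\end{equation}
By log-convexity, $\psi(y+b)/\psi(y+1)$ is non-decreasing in $y$ for each $b\ge1$. So it is enough to check \eqref{eq:aux} at $y=3$, where after exponentiation it reads $\frac{128}{125}\le\min(\frac{65}{63},\frac{21}{20})$.

\medskip\noindent
\emph{Case 1: both gaps are wide.} Here $s=\frac12$. For $y\ge2$ we have $\Delta_4=3y(y-1)+r(2y-3)>0$, so $B_4(y)\le0$. Furthermore,
\[
e^{B_4(1)}=e^{-B_4(2)}=\frac{(r+2)^2(r+5)}{(r+1)(r+4)^2}=1+\frac4{(r+1)(r+4)^2}\le\frac54.
\]
With \eqref{eq:nextwide} this proves (a).

For (c), suppose first that $r\ge1$. Then $B_4(1)\le2/(r+4)^2\le5/(r+6)^2\le5\psi(r+6)$, whence
\[
3B_5(1)+2B_5(2)+B_5(3)\le B_4(1)-3\psi(r+5)-2\psi(r+6)\le0.
\]
If $r=0$, the values of $e^{B_5}$ at $1,2,3$ are $\frac65,\frac79,\frac67$, and $(\frac65)^3(\frac79)^2\frac67=\frac{112}{125}<1$.

\medskip\noindent
\emph{Case 2: $G_i$ is wide and $G_{i+1}$ is narrow.} We use \eqref{eq:nextnarrow}. If $r\ge2$, then $s=\frac34$ and $\Delta_2=(y-1)(y+r)+r^2/8>0$, so $E(y)\le0$ for all $y\ge1$.

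If $r=1$, then $s=\frac7{10}$, and $\Delta_2=y^2-0.2y-1.02>0$ for $y\ge2$. Also
\[
e^{E(1)}\le\frac{289}{189}\cdot\frac58\cdot\frac{36}{35}=\frac{289}{294}<1.
\]
So again $E(y)\le0$ for all $y\ge1$, and (a) and (c) follow in both cases.

If $r=0$, then $s=\frac8{13}$, and $B_2(y)=-\psi(y+1)<0$ for $y\ge2$. The first inequality in \eqref{eq:nextnarrow} gives
\[
e^{E(1)}\le\frac{13}{12}\cdot\frac{25}{24}<1.13,\qquad
e^{E(2)}\le\frac56\cdot\frac{36}{35}=\frac67,\qquad
e^{E(3)}\le\frac9{10}\cdot\frac{49}{48}=\frac{147}{160}.
\]
Since $1.13\cdot\frac67<1$ and $1.13^3\,(\frac67)^2\,\frac{147}{160}=1.13^3\cdot\frac{27}{40}<1$, we obtain (a) and (c).

\medskip\noindent
\emph{Case 3: $G_i$ is narrow and $G_{i+1}$ is wide.} Now $s=\frac5{13},\frac3{10},\frac14$ for $r=0$, $r=1$, $r\ge2$ respectively. For $r=0$, formula \eqref{eq:B1} gives $e^{B_4(1)}=\frac{13}8$ and $e^{B_5(1)}=\frac{39}{25}$. For $r=1$ and $r=2$ it gives $e^{B_4(1)}=\frac{169}{115}$ and $\frac75$. For $r\ge3$ we have $e^{B_4(1)}\le e^{\psi(7/4)}=\frac{49}{33}$. The last three numbers are less than $\frac32$, so the bounds for $E(1)$ in (b) and (c) hold.

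Let $y\ge3$. If $r\le3$, then $s\ge\frac14$ implies $\Delta_4\ge3(y^2-y-r-r^2/4)>0$, so $B_4(y)\le0$. If $4\le r\le7$, then $B_4(y)\le\psi(y+1)-\Psi_4(y+7)\le\psi(y+2)$ by \eqref{eq:aux}. If $r\ge8$, then $B_4(y)\le\psi(y+sr)\le\psi(y+2)$.

\medskip\noindent
\emph{Case 4: both gaps are narrow.} Here $s=\frac12$, and by \eqref{eq:B1},
\[
e^{B_2(1)}=\frac{(r+2)(r+3)}{(r+1)(r+4)}\le\frac32.
\]
Let $y\ge3$. If $r\le2$, then $\Delta_2=y^2-y-r-r^2/2>0$, so $B_2(y)\le0$. If $r=3$, then $B_2(y)\le\psi(y+1)-\Psi_2(y+3)\le\psi(y+2)$ by \eqref{eq:aux}. If $r\ge4$, then $B_2(y)\le\psi(y+sr)\le\psi(y+2)$. This completes the induction.
\end{proof}

\subsection{Positivity on a gap}

Fix a gap $G_i=[u,u+n]$, and drop the index $i$ from $E_i^\pm$ and $\omega_i^\pm$. Let $\beta$ denote the sequence $\{\binom nk\}_{k=0}^n$, so that $q_k(\beta)=\frac{k+1}k\cdot\frac{n-k+1}{n-k}$.

\begin{lm}\label{lm:compare}
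Assume that $q_k(\la)\ge\si^2$ for all $k$, where $\si>0$. Let $K\subset\{1,\dots,n-1\}$ be a non-empty set containing every $k\in\{1,\dots,n-1\}$ with $g(u+k)a_{u+k}<0$. Suppose that a positive sequence $w=\{w_k\}_{k=0}^n$ satisfies
\begin{align}
&\log q_k(w)\ge\log q_k(\beta)+E^-(k)+E^+(n-k),&&0<k<n,\label{eq:w1}\\
&\sum_{k\in K}w_k\si^{-k(n-k)}X^k\le w_0+w_nX^n,&&X>0.\label{eq:w2}
\end{align}
Then $Q_i(x)>0$ for all $x>0$.
\end{lm}

\begin{proof}
Put $\gamma_0=\omega^-|g(u)|$, $\gamma_n=\omega^+|g(u+n)|$, and $\gamma_k=|g(u+k)|$ for $0<k<n$. Then
\[
\log q_k(\gamma)=\sum_{z\colon g(z)=0}\psi(|z-u-k|)-\delta_{k,1}\log\omega^--\delta_{k,n-1}\log\omega^+,
\]
where roots are repeated according to multiplicity. Extending the sum to the infinite multiset $\cZ$ increases it strictly. Since $\log q_k(\beta)=\sum_{j\ge1}\psi(k+j)+\sum_{j\ge1}\psi(n-k+j)$, we obtain
\[
\log q_k(\gamma)<\log q_k(\beta)+E^-(k)+E^+(n-k)\le\log q_k(w).
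\]
Thus $\gamma_k/w_k$ is strictly log-convex, and
\[
\gamma_k<w_k\,(\gamma_0/w_0)^{1-k/n}(\gamma_n/w_n)^{k/n},\qquad0<k<n.
\]
Next, the sequence $\la_{u+k}\si^{k^2}$ is log-concave, so $\la_{u+k}\ge\si^{k(n-k)}\la_u^{1-k/n}\la_{u+n}^{k/n}$. Together with \eqref{eq:chord} this yields
\[
|a_{u+k}|\le\si^{-k(n-k)}|a_u|^{1-k/n}|a_{u+n}|^{k/n}.
\]
Given $x>0$, define $U,X>0$ by $Uw_0=\gamma_0|a_u|$ and $Uw_nX^n=\gamma_n|a_{u+n}|x^n$. The last two displays and \eqref{eq:w2} give
\[
\sum_{k\in K}\gamma_k|a_{u+k}|x^k<U\sum_{k\in K}w_k\si^{-k(n-k)}X^k\le\gamma_0|a_u|+\gamma_n|a_{u+n}|x^n.
\]
So the two outer terms of $Q_i$ exceed the sum of the moduli of all its negative terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{lm:compare} to each gap, with $\si=\si_*$ and $K=\{1,\dots,n-1\}$.

For a narrow gap take $w=(1,2\si,1)$. Condition \eqref{eq:w1} reads $2\log\si\ge E^-(1)+E^+(1)$, which holds by Proposition~\ref{pr:excess}(b) because $\frac{13}8<\si_*$. Condition \eqref{eq:w2} reads $2X\le1+X^2$.

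For a wide gap put $\theta_\pm=\max(1,e^{E^\pm(1)})$. By Proposition~\ref{pr:excess}(a) we have $\theta_\pm\in[1,\frac54]$ and
\[
E^\pm(y)\le(\delta_{y,1}-\delta_{y,2})\log\theta_\pm,\qquad y\ge1.
\]
Let $w$ be obtained from $\beta$ by multiplying the first two terms by $\theta_-$ and the last two terms by $\theta_+$. Then
\[
\log q_k(w)=\log q_k(\beta)+(\delta_{k,1}-\delta_{k,2})\log\theta_-+(\delta_{n-k,1}-\delta_{n-k,2})\log\theta_+,
\]
so \eqref{eq:w1} holds. Condition \eqref{eq:w2} is exactly Lemma~\ref{lm:star}.

Hence all $Q_i$ are positive on $(0,\infty)$, and Lemma~\ref{lm:Rolle} gives $\sharp_+(P)\le V_+^\la(P)$. Applying this to $P(-x)$, we get the bound for the negative roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
Replacing $P(x)$ by $P(-x)$, we have to show that $\sharp_+(P)\le V_+^\la(P)$ if $(-1)^ka_k>0$ for all $k$. By Lemma~\ref{lm:anchors}(3), every gap $[u,u+n]$ now has even length, so Proposition~\ref{pr:excess}(c) applies. Since $g$ has constant sign on the gap, $g(u+k)a_{u+k}>0$ for even $k\in[0,n]$. We use Lemma~\ref{lm:compare} with $\si=\si_+$ and with $K$ the set of odd numbers in $(0,n)$.

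For a narrow gap, $w=(1,2\si,1)$ works as before, because $\frac{39}{25}<4^{1/3}$.

Let $n\ge4$. Define $\phi^\pm$ on $\{0,\dots,n\}$ by $\phi^\pm(0)=\phi^\pm(n)=0$ and
\[
2\phi^\pm(y)-\phi^\pm(y-1)-\phi^\pm(y+1)=E^\pm(y),\qquad0<y<n.
\]
We have $E^\pm(y)\le0$ for $y\ge2$, as well as $n-2\ge\frac23(n-1)$ and $n-3\ge\frac13(n-1)$. Therefore
\[
n\phi^\pm(1)=\sum_{y=1}^{n-1}(n-y)E^\pm(y)\le\frac{n-1}3\big(3E^\pm(1)+2E^\pm(2)+E^\pm(3)\big)\le0.
\]
As $\phi^\pm$ is convex on $\{1,\dots,n\}$ and vanishes at $n$, it follows that $\phi^\pm\le0$. The sequence $w_k=\binom nke^{\phi^-(k)+\phi^+(n-k)}$ satisfies \eqref{eq:w1} with equality. Moreover, $w_0=w_n=1$ and $w_k\le\binom nk$, so \eqref{eq:w2} follows from Lemma~\ref{lm:plus}. Lemma~\ref{lm:Rolle} finishes the proof.
\end{proof}

\section{Theorem~\ref{th:sharp}}

The extremal polynomials have a single root of very high multiplicity and a gap of length $4$.

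\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Put $\mu_k=\binom dk\la_k$. Then $\widehat q$ is the largest of $q_{m-1}(\mu)$, $q_m(\mu)$ and $q_{m+1}(\mu)$. Hence, if $\widehat q<\si^2$, the sequence $\mu_k\si^{(k-m)^2}$ is strictly log-convex on $\{m-2,\dots,m+2\}$.

Suppose that $\widehat q<q_*$. Let $f(k)=(\si_*+1)(k-m)^2-1$ and
\[
P(x)=f\Big(x\frac d{dx}\Big)(1-x)^d=\sum_{k=0}^d(-1)^k\binom dkf(k)x^k.
\]
This polynomial has degree $d$, and $x=1$ is a root of multiplicity at least $d-2$. Since $f(m)=-1$, $f(m\pm1)=\si_*$ and $f(m\pm2)=4\si_*+3=\si_*^4$, its coefficients satisfy
\[
\la_k|a_k|=\mu_k\si_*^{(k-m)^2},\qquad|k-m|\le2.
\]
So the points $(k,\log(\la_k|a_k|))$ with $|k-m|\le1$ lie strictly below the chord joining those with $k=m\pm2$. In particular, $m-1$, $m$ and $m+1$ are not tropical indices.

For every other $k$ the sign of $a_k$ is $(-1)^k$. Consequently $tr_P^\la$ has no negative essential tropical roots and at most $d-4$ positive ones. Thus $\la\notin\Lambda_d$.

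Now suppose that $\widehat q<q_+$. Let $f(k)=\si_+(k-m)^2+\eta$ with $\eta\ge0$, and let $P=f(x\frac d{dx})(1+x)^d$. It has a root of multiplicity at least $d-2$ at $x=-1$. For $\eta=0$ we have $f(m)=0$, $f(m\pm1)=\si_+$ and $f(m\pm2)=\si_+^4$. Hence, as above, the values $\la_k|a_k|$ with $|k-m|\le1$ are strictly smaller than the geometric interpolation of those at $m\pm2$. This persists for small $\eta>0$, and then all coefficients of $P$ are positive. So $tr^\la_P$ has no positive essential tropical roots and at most $d-4$ negative ones, and $\la\notin\Lambda_d^+$.
\end{proof}

\begin{rem}{\rm
The coefficients in both examples are non-zero and all inequalities used are strict. After a small perturbation, we therefore obtain examples with $d-2$ distinct real roots. So the constants cannot be lowered by counting roots without multiplicities.}
\end{rem}

\section{Application to zero-diminishing sequences}\label{sec:appl}

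A real sequence $\la=\{\la_k\}_{k=0}^\infty$ is a \emph{complex zero decreasing sequence} (CZDS) if the operator $T_\la\colon\sum a_kx^k\mapsto\sum\la_ka_kx^k$ never increases the number of non-real roots of a real polynomial. The reciprocals of such sequences are called zero-diminishing, and Karlin \cite[p.~382]{Ka} asked for their description. The answer is known when $\la$ decays at most geometrically, see \cite{BCCG}. For rapidly decaying sequences, it is recorded in \cite{FNS} as an open question whether $\{e^{-k^\al}\}$ is a CZDS for $\al>2$. The case $\al\ge3$ is derived there from Conjecture~12.

We obtain an unconditional criterion. It has the same form as Hutchinson's condition $q_k\ge4$ for real-rootedness \cite{Hu}. The passage from tropical indices to dominant terms in the proof follows \cite[\S\,5]{FNS}.

\begin{tm}\label{th:CZDS}
Every positive sequence with $\la_k^2\ge15.5\,\la_{k-1}\la_{k+1}$ for all $k\ge1$ is a CZDS. In particular, $\{e^{-k^\al}\}_{k=0}^\infty$ is a CZDS for all $\al\ge9/4$.
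\end{tm}

\begin{proof}
Put $\tau=11/5$ and $\mu_k=\la_k\tau^{k^2}$. Then $q_k(\mu)\ge15.5/\tau^2>3.2>q_*$, and
\[
\sum_{j\ge1}\tau^{-j^2}\le\tau^{-1}+\frac{\tau^{-4}}{1-\tau^{-5}}<\frac12.
\]
Let $P=\sum a_kx^k$ be a non-zero real polynomial, and let $k_0<\dots<k_N$ be the vertex indices of $tr_P^\mu$. Choose $0<x_0<\dots<x_N$ such that $\mu_k|a_k|x_i^k$ is largest for $k=k_i$. The numbers $y_i=x_i\tau^{2k_i}$ increase with $i$, and
\[
\la_k|a_k|y_i^k=\mu_k|a_k|x_i^k\,\tau^{k_i^2-(k-k_i)^2}\le\tau^{-(k-k_i)^2}\la_{k_i}|a_{k_i}|y_i^{k_i}.
\]
Thus at $x=\pm y_i$ the term of degree $k_i$ in $T_\la P$ exceeds in modulus the sum of all the other terms. So $T_\la P(\pm y_i)$ has the sign of $(\pm1)^{k_i}a_{k_i}$, and Theorem~\ref{th:main} gives
\[
\sharp_\pm(T_\la P)\ge V_\pm^\mu(P)\ge\sharp_\pm(P).
\]
Since $P$ and $T_\la P$ have the same degree and the same order of vanishing at the origin, $\la$ is a CZDS.

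For $\la_k=e^{-k^\al}$ with $\al\ge2$, the quantity $\log q_k(\la)=(k+1)^\al-2k^\al+(k-1)^\al$ is non-decreasing in $k$, so it is at least $2^\al-2$. Finally, $2^{9/4}-2>2.75>\log15.5$.
\end{proof}

\begin{rem}{\rm
In contrast to $q_*$ and $q_+$, the constant $15.5$ is not claimed to be optimal. Theorem~\ref{th:CZDS} leaves the range $2<\al<9/4$ open.}
\end{rem}

\end{document}
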